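\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\title{A short proof of the existence of entropy boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lay}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

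\begin{abstract}
F.~Sueur proved that the compressible Euler system in a bounded domain has solutions carrying an entropy boundary layer of amplitude one, on the whole time interval of a given ground state, when the particle derivatives of the velocity and pressure of that state vanish on the wall. We give a short proof of this theorem in ordinary Sobolev spaces. Approximate solutions come from repeating a single correction. Their stability follows by differentiating along the flow and applying the div--curl inequality. No conormal spaces and no construction of compatible initial data are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the \textbf{non-isentropic Euler system} in a bounded open set $\Omega\subset\R^d$, $d\geqslant1$, with $C^\infty$ boundary $\Gamma$. The unknown $u=(v,p,s)$ consists of the velocity, the pressure and the entropy. The density $\rho$ and the compressibility $\alpha=\rho^{-1}\partial_p\rho$ are smooth positive functions of $(p,s)\in\R^2$. Let $\varphi\in C^\infty(\R^d)$ satisfy $\Omega=\{\varphi>0\}$, $\Gamma=\{\varphi=0\}$ and $|\nabla\varphi|=1$ near $\Gamma$. We put $\nu:=\nabla\varphi$, which on $\Gamma$ is the inward unit normal. With $\X_v:=\partial_t+v\cdot\nabla$, the \textbf{boundary value problem} is
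\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\X_vv+\rho^{-1}\nabla p=0,\quad \X_vp+\alpha^{-1}\dv v=0,\quad \X_vs=0&&\text{in }(0,T_0)\times\Omega,\\
&v\cdot\nu=0&&\text{on }(0,T_0)\times\Gamma.
\end{aligned}
\right.
\end{equation}
We fix $T_0>0$ and a solution $u^0=(v^0,p^0,s^0)\in H^\infty((0,T_0)\times\Omega)$, called the \textbf{ground state}. Since $\Omega$ is bounded and smooth, this space is $C^\infty(Q)$, where $Q:=[0,T_0]\times\overline\Omega$.

The wall is characteristic, so the tangential velocity and the entropy may vary sharply across a thin \textbf{boundary layer}. Large layers of tangential velocity can be unstable, as E.~Grenier showed for incompressible flows \cite{Gr}. The entropy behaves better. C.~Cheverry, O.~Gu\`es and G.~M\'etivier \cite{CGM} constructed large high frequency entropy waves on ground states with constant pressure. F.~Sueur \cite{Su} then proved that, for boundary layers, a restriction on the ground state is needed only on $\Gamma$. His proof is the only one we know of, and our purpose is to give a simpler one.

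\section{Overview of the results}

The function $b:=v^0\cdot\nu/\varphi$ is smooth on $Q$. Let $\tilde S^0(t,x,X)$ belong to $H^\infty((0,T_0)\times\Omega;\mathcal S(\R_+))$, where $\mathcal S$ is the Schwartz space, and suppose that
\begin{equation}\label{transport}
\cT\tilde S^0=0,\qquad \cT:=\X_{v^0}+b\,X\partial_X .
\end{equation}
For $0<\eps\leqslant1$ we set
\begin{equation}\label{ueps}
u^\eps:=(v^0,p^0,s^\eps),\qquad s^\eps(t,x):=s^0(t,x)+\tilde S^0\Big(t,x,\frac{\varphi(x)}\eps\Big).
\end{equation}
Equation \eqref{transport} gives $\X_{v^0}s^\eps=0$. The other two equations of \eqref{euler} fail in general, since $\rho$ and $\alpha$ depend on $s$. The following is the main theorem of \cite{Su} (Theorem 2.1 there), with a rate of convergence.

\begin{theo}\label{main}
Suppose that the ground state satisfies
\begin{equation}\label{cond}
\X_{v^0}v^0=0\quad\text{and}\quad\X_{v^0}p^0=0\qquad\text{on }(0,T_0)\times\Gamma,
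\end{equation}
and let $u^\eps$ be given by \eqref{transport}--\eqref{ueps}. Then \eqref{euler} has solutions $\tilde u^\eps\in H^\infty((0,T_0)\times\Omega)$, $0<\eps\leqslant1$, such that
\[
\|\tilde u^\eps-u^\eps\|_{H^1((0,T_0)\times\Omega)}\leqslant C\sqrt\eps .
\]
\end{theo}

\textit{Section \ref{setting}} states the classical facts that we use. None of them involves a small parameter, and no result of \cite{Su} is used. \textit{Section \ref{reduction}} contains an identity on which both halves of the proof rest.

\textit{In section \ref{wkb}} we construct \textbf{approximate solutions} of any accuracy. The sizes of the layers and the linearity of the profile equations were found in \cite{Su}. We obtain them from one correction step, with no singular change of unknown.

\textit{In section \ref{stability}} we prove \textbf{stability}, and here we depart from \cite{Su}. That paper proves uniform estimates in anisotropic $\eps$-conormal spaces, which requires following the power of $\eps$ in every term of every commutator. We only prove, for a weighted error $U$ and a residual of size $\delta$, that
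\begin{equation}\label{idea}
\sup_t\|U\|_{k}\leqslant C\eps^{-K}\Big(\sup_t\|U\|_{k-1}+\delta\Big)
\end{equation}
in ordinary Sobolev norms. The loss $\eps^{-K}$ is harmless, because $\delta$ can be made smaller than any given power of $\eps$. So only the \emph{principal parts} of the commutators have to be bounded uniformly. For the particle derivative they are, because the particle derivative of the entropy is bounded although its gradient is not. The equations and the div--curl inequality then give all the other derivatives.

Several ingredients are borrowed. We weight the entropy error by $\varphi+\eps$; this is Sueur's device of estimating that error together with its product by $\varphi/\eps$. Absorbing polynomial losses by a very accurate expansion is a classical method, see \cite{Gu93,Gr}. Recovering derivatives from the acoustic part of the system and from the vorticity comes from low Mach number theory: see S.~Schochet \cite{Sch} and, for the vorticity weighted by a density, G.~M\'etivier and S.~Schochet \cite{MS} and T.~Alazard \cite{Al}. Powers of the particle derivative are a common tool in free boundary problems, and W.~Wang, Z.~Zhang and W.~Zhao \cite{WZZ} use them for entropy discontinuities.

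The paper \cite{Su} also has propagation results for remainders of low order in $\eps$ (its Theorems 8.1 and 8.3). They are not needed for Theorem \ref{main}, and we do not reprove them.

\section{Notations and classical facts}\label{setting}

Put $\tau:=\rho^{-1}$ and $\kappa:=\alpha^{-1}$. For $c=(w,q,\sigma)$ with values in $\R^d\times\R\times\R$, let
\[
L(u)c:=(\tau\nabla q,\ \kappa\dv w,\ 0),\qquad \cE(u):=\X_vu+L(u)u .
\]
The Euler system is $\cE(u)=0$, and $\cE'(u)$ denotes its linearization at $u$. We call $c$ \emph{tangent} if $w\cdot\nu=0$ on $\Gamma$. The matrix $\Pi:=|\nu|^2I-\nu\otimes\nu$ annihilates $\nu$ everywhere, and near $\Gamma$ it is the tangential projector. We write $\partial=(\partial_t,\nabla)$, $(a\wedge w)_{ij}=a_iw_j-a_jw_i$ and $\curl w=\nabla\wedge w$. Our norms are taken at a fixed time but include time derivatives:
\[
\|f\|_k^2:=\sum_{|\beta|\leqslant k}\|\partial^\beta f(t,\cdot)\|^2_{L^2(\Omega)},\qquad\|f\|_{-1}:=0 .
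\]
Let $Q':=[-1,T_0]\times\overline\Omega$. Besides the Sobolev embedding, we use three standard facts.

\smallskip\noindent\textbf{Extension} \cite{See}. There is a linear extension operator $\Ext:C^\infty([0,T_0])\to C^\infty([-1,T_0])$, bounded for each $C^k$ norm, $k\geqslant0$, such that $\Ext f=0$ for $t\leqslant-\frac12$. Applied at fixed $x$, it maps $C^\infty(Q)$ to $C^\infty(Q')$ and commutes with $\nabla$ and with multiplication by functions of $x$.

\smallskip\noindent\textbf{Div--curl inequality} (see \cite{BB}). If $l\geqslant1$ and $w\in C^\infty(\overline\Omega;\R^d)$ satisfies $w\cdot\nu=0$ on $\Gamma$, then
\begin{equation}\label{divcurl}
\|w\|_{H^l(\Omega)}\leqslant C\big(\|\dv w\|_{H^{l-1}(\Omega)}+\|\curl w\|_{H^{l-1}(\Omega)}+\|w\|_{H^{l-1}(\Omega)}\big).
\end{equation}

\smallskip\noindent\textbf{Local theory} (\cite{Gu90}; see also \cite{Sch,Sec}). After multiplication by $A:=\operatorname{diag}(\rho I_d,\alpha,1)$ the system is symmetric hyperbolic. Its boundary matrix has constant rank on $\Gamma$, and the wall condition is maximally dissipative. The theory of such systems gives the following.
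\begin{enumerate}[(i)]
\item Let $\bar u\in C^\infty(Q')$ be tangent and let $f\in C^\infty(Q')$ vanish for $t\leqslant-\frac12$. Then $\cE'(\bar u)c=f$ has a tangent solution $c\in C^\infty(Q')$.
\item Let $f\in C^\infty(Q')$. Smooth tangent solutions of $\cE(u)=f$ are determined by their past. There is an integer $m_0=m_0(d)$ such that, if $-1<t_*\leqslant T_0$, any such solution on $[-1,t_*)$ with $\sup_t\|u\|_{m_0}<\infty$ extends as a smooth tangent solution to $[-1,\min(t_*+\eta,T_0)]$ for some $\eta>0$.
\end{enumerate}
It follows from (i) that, for any smooth $f$ and $g$, the problem
\begin{equation}\label{linear}
\cE'(u^0)u'=f\ \text{ in }Q,\qquad v'\cdot\nu=g\ \text{ on }[0,T_0]\times\Gamma
\end{equation}
has a solution $u'=(v',p',s')\in C^\infty(Q)$. Indeed, subtract a smooth lifting of $g$, then apply $\Ext$ to $u^0$ and to the new source.

\section{Reduction of the system}\label{reduction}

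Since $\cE(u^0)=0$, condition \eqref{cond} is equivalent to
\begin{equation}\label{cond2}
\nabla p^0=0\quad\text{and}\quad\dv v^0=0\qquad\text{on }[0,T_0]\times\Gamma .
\end{equation}
Let $u_a$ and $u=u_a+c$ be two smooth states, with $c=(w,q,\sigma)$. Coefficients evaluated at $u_a$ carry the index $a$, and the others are evaluated at $u$. Subtraction gives
\begin{equation}\label{diff}
\cE(u)-\cE(u_a)=\X_vc+L(u)c+w\cdot\nabla u_a+\big((\tau-\tau_a)\nabla p_a,\ (\kappa-\kappa_a)\dv v_a,\ 0\big).
\end{equation}
This identity shows the role of \eqref{cond2}. The velocity error acts on $\sigma$ through $\nabla s_a$, which is of size $\eps^{-1}$ in the layer. But $\sigma$ acts back through $\nabla p_a$ and $\dv v_a$, which will be of size $\eps$ there.

\section{WKB expansions}\label{wkb}

\subsection{Approximate solutions}

Let $\cR$ be the set of smooth functions of $(\eps,t,x)\in[0,1]\times Q$. A \emph{profile} is a smooth function $F$ on $[0,1]\times Q\times\R_+$ whose derivatives of all orders decrease rapidly in the last variable $X$, uniformly in the others. We write $\lay F:=F(\eps,t,x,\varphi(x)/\eps)$, denote by $\cB$ the set of these families, and put
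\[
\cP:=\cR+\cB,\qquad\cI:=\varphi\cR+\eps\cP,\qquad\cO_k:=\eps^k\cB+\eps^{k+1}\cR\quad(k\geqslant0).
\]
For vectors, membership is meant componentwise.

The set $\cP$ is an algebra, in which $\cB$ and the $\cO_k$ are ideals. If $\Phi$ is smooth and $a\in\cR$, then $\Phi(a+F)-\Phi(a)$ is a profile. Hence $\cP$ is stable under smooth functions. We also have
\begin{equation}\label{rules}
\nabla\lay F=\lay{\nabla F}+\eps^{-1}\nu\lay{\partial_XF},\qquad\varphi\lay F=\eps\lay{XF}.
\end{equation}
The second formula gives $\cI\cB\subset\eps\cB$. It also gives $\lay F\in\eps\cB$ whenever $F$ vanishes for $x\in\Gamma$, because $F/\varphi$ is then a profile.

We call a family $u=(v,p,s)$ \emph{admissible} if it is tangent and
\begin{equation}\label{adm}
u-u^\eps\in\eps\cP,\qquad(v-v^0)\cdot\nu\in\eps\cI,\qquad\nabla p,\ \dv v\in\cI .
\end{equation}

\begin{theo}\label{approx}
Under the assumptions of Theorem \ref{main}, there are admissible families $u_k$, $k\geqslant1$, with $u_1=u^\eps$, $u_{k+1}-u_k\in\cO_k$ and $\cE(u_k)\in\cO_k$.
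\end{theo}

\subsection{Proof of Theorem \ref{approx}}

By \eqref{cond2}, $u^\eps$ is admissible, and
\[
\cE(u^\eps)=\big((\tau(u^\eps)-\tau(u^0))\nabla p^0,\ (\kappa(u^\eps)-\kappa(u^0))\dv v^0,\ 0\big)\in\varphi\cB\subset\cO_1 .
\]
Suppose that $u_k$ is known. We write $\equiv$ for equality modulo $\cO_{k+1}$, a set which contains $\eps\cO_k$, $\eps^{k+1}\cO_0$ and $\cO_k\cO_k$. We have
\[
\cE(u_k)\equiv-\eps^k\lay F-\eps^{k+1}f
\]
with a profile $F=(F_v,F_p,F_s)$ and a function $f\in C^\infty(Q)$, both independent of $\eps$.

\medskip\noindent\textbf{Step 1} (The corrector). We seek $u_{k+1}=u=u_k+c$, where
\[
c=(w,q,\sigma)=\eps^k\lay{(V+\eps N\nu,\ \eps P,\ \Sigma)}+\eps^{k+1}u'\in\cO_k .
\]
The profiles $V,N,P,\Sigma$ and the function $u'\in C^\infty(Q)$ are independent of $\eps$. We require $V\cdot\nu=0$ everywhere and $v'\cdot\nu=-N|_{X=0}$ on $\Gamma$. Then $c$ is tangent, and \eqref{rules} gives
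\begin{equation}\label{corr}
\begin{gathered}
w\cdot\nu=\eps^{k+1}\big(|\nu|^2\lay N+v'\cdot\nu\big),\qquad
\nabla q\equiv\eps^k\lay{\partial_XP}\nu+\eps^{k+1}\nabla p',\\
\dv w\equiv\eps^k\lay{\dv V+|\nu|^2\partial_XN}+\eps^{k+1}\dv v' .
\end{gathered}
\end{equation}
Since $k\geqslant1$, it follows that $u$ is admissible.

\medskip\noindent\textbf{Step 2} (The new residual). We compute the four terms of \eqref{diff} with $u_a=u_k$. Let $u^*(t,x,X):=(v^0,p^0,s^0+\tilde S^0)$, $\tau^*:=\tau(u^*)$ and $\kappa^*:=\kappa(u^*)$.

For any profile $G$, \eqref{rules} and \eqref{adm} give $\X_v\lay G-\lay{\cT G}\in\eps\cB$. Hence
\[
\X_vc\equiv\eps^k\lay{(\cT V,0,\cT\Sigma)}+\eps^{k+1}\X_{v^0}u' .
\]
Next, $u-u^\eps\in\eps\cP$ and $u-u^0\in\cO_0$, so \eqref{corr} gives
\[
L(u)c\equiv\eps^k\lay{(\tau^*\partial_XP\,\nu,\ \kappa^*(\dv V+|\nu|^2\partial_XN),\ 0)}+\eps^{k+1}L(u^0)u' .
\]
Since $w\in\cO_k$ and $w\cdot\nu\in\eps^{k+1}\cP$, the operator $w\cdot\nabla$ maps $\eps\cP$ into $\cO_{k+1}$. Therefore
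\[
w\cdot\nabla u_k\equiv w\cdot\nabla u^\eps\equiv\eps^k\lay{V\cdot\nabla u^*+(|\nu|^2N+v'\cdot\nu)\partial_Xu^*}+\eps^{k+1}v'\cdot\nabla u^0 .
\]
Finally, Taylor's formula gives
\[
(\tau(u)-\tau(u_k))\nabla p_k\equiv(d\tau(u_k)c)\nabla p_k\equiv\eps^{k+1}(d\tau(u^0)u')\nabla p^0 .
\]
Here the layer part of $c$ drops out because $\nabla p_k\in\cI$. For the regular part we used that $u_k-u^0$ and $\nabla(p_k-p^0)$ lie in $\cO_0$. The term with $\kappa$ and $\dv v_k$ is treated in the same way.

The regular terms add up to $\eps^{k+1}\cE'(u^0)u'$. The layer terms need to be cancelled only for $x\in\Gamma$, where $|\nu|=1$ and $\nabla p^0=0$. So $\cE(u)\equiv0$ provided that $\cE'(u^0)u'=f$ in $Q$ and that, on $[0,T_0]\times\Gamma\times\R_+$,
\begin{align}
\cT V+V\cdot\nabla v^0+\tau^*\partial_XP\,\nu&=F_v,\label{eqV}\\
\kappa^*(\dv V+\partial_XN)&=F_p,\label{eqN}\\
\cT\Sigma+V\cdot\nabla(s^0+\tilde S^0)+(N+v'\cdot\nu)\partial_X\tilde S^0&=F_s.\label{eqS}
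\end{align}

\medskip\noindent\textbf{Step 3} (Solving the equations). The field $\cT$ is tangent to $[0,T_0]\times\Gamma\times\R_+$. Its flow moves $x$ along $v^0$ and multiplies $X$ by a smooth positive function of $(t,x)$, so it preserves rapid decrease. By integration along this flow, a system $\cT G+a(t,x)G=H$, with $a$ smooth and $H$ a profile over $\Gamma$, has a profile solution over $\Gamma$ with $G|_{t=0}=0$. We solve in this way
\[
\cT V+(V\cdot\X_{v^0}\nu)\,\nu+\Pi(V\cdot\nabla v^0)=\Pi F_v .
\]
The normal component of this equation is $\cT(V\cdot\nu)=0$, so $V\cdot\nu=0$. Its tangential component is that of \eqref{eqV}. Profiles over $\Gamma$ are extended to $\overline\Omega$ as constants along the normals, with a cut-off near $\Gamma$. This preserves $V\cdot\nu=0$.

The normal component of \eqref{eqV} now prescribes $\partial_XP$, and \eqref{eqN} prescribes $\partial_XN$. Integration from $X=+\infty$ gives profiles $P$ and $N$. We then obtain $u'$ from \eqref{linear} with $g=-N|_{X=0}$, and last $\Sigma$ from the transport equation \eqref{eqS}. \qed

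\section{Stability}\label{stability}

Let $\theta:=\varphi+\eps$. We consider a family of tangent states $u_a\in C^\infty(Q)$, indexed by $\eps$, such that uniformly in $\eps$
\begin{equation}\label{hyp}
\begin{gathered}
|\partial^\beta u_a|\leqslant C_\beta\,\eps^{-|\beta|}\ \text{ for all }\beta,\qquad
|\partial_tu_a|+|\nabla v_a|+|\Pi\nabla s_a|\leqslant C,\\
|\nabla p_a|+|\dv v_a|\leqslant C\theta,\qquad|\nabla s_a|\leqslant C/\theta .
\end{gathered}
\end{equation}
Every admissible family satisfies \eqref{hyp}. Indeed, $\partial_t$, $\eps\nabla$, $\theta\nabla$ and $\Pi\nabla$ preserve $\cP$ by \eqref{rules}, and the elements of $\cI$ are $O(\theta)$.

\begin{theo}\label{stab}
Let $m\geqslant\max(m_0,d+3)$ be an integer. There is $K$, depending only on $m$ and $d$, with the following property. If $u_a$ satisfies \eqref{hyp} and $\delta:=\|\cE(u_a)\|_{C^m(Q)}=O(\eps^{K+2})$, then for small $\eps$ problem \eqref{euler} has a solution $u\in C^\infty(Q)$ with
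\[
\sup_{0\leqslant t\leqslant T_0}\|u-u_a\|_m\leqslant C\eps^{-K}\delta .
\]
\end{theo}

In the proof, $C$ denotes constants independent of $\eps$ and $t$. The letter $\Lambda$ denotes quantities $C\eps^{-K}$ whose exponent $K$ depends only on $m$ and $d$. Both may change from line to line.

\subsection{Initial data}

We avoid compatibility conditions by the usual device of starting in the past. Replace $u_a$ by $\Ext u_a$, which is tangent and satisfies \eqref{hyp} on $Q'$. Put $r:=-\Ext(\cE(u_a)|_Q)$, so that $\|r\|_m\leqslant C\delta$. We look for a tangent solution of
\begin{equation}\label{forced}
\cE(u)=\cE(u_a)+r\ \text{ in }Q',\qquad u=u_a\ \text{ for }t\leqslant-\tfrac12 .
\end{equation}
For $t\leqslant-\frac12$ the equation holds because $r=0$. For $t\geqslant0$ it is the Euler system. Everything rests on the following a priori estimate.

\begin{prop}\label{apriori}
Let $u=u_a+c$ be a smooth tangent solution of \eqref{forced} on $[-1,T]$, $T\leqslant T_0$, with $\sup_t\|c\|_m\leqslant\eps$. Then $\sup_t\|c\|_m\leqslant\Lambda\delta$, uniformly in $T$.
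\end{prop}

\subsection{Reduction}

We first record two Sobolev estimates. For $l\in\{m-1,m\}$ and $0\leqslant j\leqslant l$,
\begin{equation}\label{product}
\|af\|_j\leqslant C\|a\|_{L^\infty}\|f\|_j+C\|a\|_l\|f\|_{j-1}.
\end{equation}
Indeed, consider a term $\partial^\beta a\,\partial^\gamma f$ with $|\beta|=i\geqslant1$ and $|\gamma|\leqslant j-i$. Its factors are bounded in $H^{l-i}(\Omega)$ and $H^{i-1}(\Omega)$ by $\|a\|_l$ and $\|f\|_{j-1}$. As $l-1>d$, one of these two spaces embeds in $L^\infty$. Secondly, if $\Phi$ is smooth, $|y|\leqslant C$ and $\|y\|_m\leqslant\Lambda$, then $\|\Phi(y)\|_m\leqslant\Lambda$. This is because, in each term of the chain rule, all the derivatives of $y$ but one have order at most $m/2$, and so are bounded by $C\|y\|_m$.

Let $u$ be as in Proposition \ref{apriori}, and write $D:=\X_v$ and $L:=L(u)$. The Sobolev embedding gives $|c|+|\partial c|\leqslant C\eps$. We claim that
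\begin{equation}\label{bounds}
|u|+|\partial v|+|Dp|+|Ds|+|\nabla(\rho_a/\rho)|\leqslant C,\qquad|v\cdot\nu|\leqslant C\varphi .
\end{equation}
The bounds on $u$, $\partial v$ and $Dp$ follow from \eqref{hyp}. The last bound holds because $v\cdot\nu$ is uniformly Lipschitz and vanishes on $\Gamma$. For $Ds$, only $v\cdot\nabla s_a$ near $\Gamma$ needs attention. There it equals $v\cdot\Pi\nabla s_a+(v\cdot\nu)(\nu\cdot\nabla s_a)$, which is bounded. Finally $\rho_a/\rho=1+\Phi(u_a,c)c$ with $\Phi$ smooth, and $|\nabla u_a|\,|c|\leqslant C$.

We introduce the weighted unknown and a corrected particle derivative:
\[
U:=(w,q,z),\quad z:=\theta\sigma,\qquad\cD:=D+M,\quad M(w,q,z):=\big((w\cdot D\nu)\,\nu,\ 0,\ 0\big).
\]
The matrix $M$ is a smooth function of $(x,v)$. On $\Gamma$, the normal component of $Dw+(w\cdot D\nu)\nu$ is $D(w\cdot\nu)$, and $D$ differentiates along the boundary. Hence \emph{$\cD$ maps tangent fields to tangent fields}.

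Since $D\theta=v\cdot\nu$, equations \eqref{diff} and \eqref{forced} give
\begin{align*}
Dw+\tau\nabla q&=r_v-w\cdot\nabla v_a-(\tau-\tau_a)\nabla p_a,\\
Dq+\kappa\dv w&=r_p-w\cdot\nabla p_a-(\kappa-\kappa_a)\dv v_a,\\
Dz&=\theta r_s-w\cdot\theta\nabla s_a+\theta^{-1}(v\cdot\nu)\,z .
\end{align*}
Both $\tau-\tau_a$ and $\kappa-\kappa_a$ are combinations of $q$ and $z/\theta$, with coefficients smooth in $(u_a,c)$. By \eqref{hyp} and \eqref{bounds}, the system therefore has the form
\begin{equation}\label{system}
\cD U+LU=H:=BU+(r_v,r_p,\theta r_s),\qquad|B|\leqslant C,\quad\|B\|_m\leqslant\Lambda .
\end{equation}
The last bound holds because $\theta\geqslant\eps$ and $B$ contains no derivative of $c$. By \eqref{product},
\begin{equation}\label{source}
\|H\|_j\leqslant C\|U\|_j+\Lambda(\|U\|_{j-1}+\delta),\qquad0\leqslant j\leqslant m .
\end{equation}

\subsection{Commutator estimates}

We call a first order operator $\sum_{i=0}^da_i\partial_i+a$ with matrix coefficients \emph{good} if
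\[
|a_i|\leqslant C\qquad\text{and}\qquad\|a_i\|_{m-1}+\|a\|_{m-1}\leqslant\Lambda .
\]
Only the principal coefficients have to be bounded uniformly. If $G_1,\dots,G_i$ are good, then \eqref{product} and induction on $i$ give
\begin{equation}\label{good}
\|G_1\cdots G_if\|_j\leqslant C\|f\|_{i+j}+\Lambda\|f\|_{i+j-1},\qquad i+j\leqslant m .
\end{equation}
The spatial derivatives that $L$ does not control are measured by
\[
\cC(w,q,z):=\big(\curl(\rho_aw),\ \nabla z\big).
\]

\begin{lem}\label{comm}
The operators $\partial_i$, $D$, $\cD$, $L$, $\cC$ are good. So are $[D,\partial_i]$, $[\cD,L]$, $J:=D\cC-\cC\cD$ and $\cC L$.
\end{lem}

\begin{proof}
Write $L=\sum_{i=1}^dL_i\partial_i$, where the $L_i$ are smooth functions of $(p,s)$. Then
\begin{align*}
[D,\partial_i]&=-\partial_iv\cdot\nabla,\\
[\cD,L]&=\textstyle\sum_i\big((DL_i+[M,L_i])\partial_i+L_i[D,\partial_i]-L_i(\partial_iM)\big),\\
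J(w,q,z)&=\big([D,\curl](\rho_aw)+\curl\big((D\rho_a)w-\rho_a(w\cdot D\nu)\nu\big),\ [D,\nabla]z\big),\\
\cC L(w,q,z)&=\big(\nabla(\rho_a/\rho)\wedge\nabla q,\ 0\big).
\end{align*}
All the principal coefficients are bounded by \eqref{bounds}; for $D\rho_a$ we use $Du_a=Du-Dc$. Every coefficient is a sum of products of smooth functions of $(x,u_a,c)$, of derivatives of $u_a$ of order at most two, and of first derivatives of $c$. Hence its norm $\|\cdot\|_{m-1}$ is at most $\Lambda$.
\end{proof}

Let $U_j:=\cD^jU=(w_j,q_j,z_j)$ and $Y:=\cC U$. The fields $U_j$ are tangent. From \eqref{system} and the definition of $J$ we get
\begin{align}
\cD U_j+LU_j&=H_j:=\cD^jH-\sum_{i=0}^{j-1}\cD^i[\cD,L]\cD^{j-1-i}U,\label{eqUj}\\
DY&=JU-\cC LU+\cC H,\label{eqY}\\
\cC U_j&=D^jY-\sum_{i=0}^{j-1}D^iJ\cD^{j-1-i}U.\label{eqCU}
\end{align}
Each term in the two sums is a product of $j$ good operators applied to $U$.

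\subsection{Energy estimates}

Fix $0\leqslant k\leqslant m$, recall that $A=\operatorname{diag}(\rho I_d,\alpha,1)$, and put
\[
e_k:=\int_\Omega AU_k\cdot U_k\,dx+\|Y\|_{k-1}^2,\qquad R_k:=\|U\|_{k-1}+\delta .
\]
The commutator $[D,\partial^\beta]$ is a sum of products of $|\beta|$ good operators. So \eqref{source}, \eqref{good}, \eqref{eqUj} and \eqref{eqY} give
\[
\|H_k\|_0+\sum_{|\beta|\leqslant k-1}\|D\partial^\beta Y\|_0\leqslant C\|U\|_k+\Lambda R_k .
\]
Since $u$ and $U_k$ are tangent, we have, for any smooth $g$,
\[
\frac d{dt}\int_\Omega g\,dx=\int_\Omega(Dg+g\dv v)\,dx,\qquad\int_\Omega ALU_k\cdot U_k\,dx=\int_\Omega\dv(q_kw_k)\,dx=0 .
\]
Moreover $A$, $A^{-1}$, $DA$, $M$ and $\dv v$ are bounded. We conclude that
\begin{equation}\label{energy}
\frac{de_k}{dt}\leqslant Ce_k+C\|U\|_k^2+\Lambda R_k^2 .
\end{equation}

\subsection{Estimates of the other derivatives}

\begin{lem}\label{elliptic}
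For $0\leqslant k\leqslant m$, we have $\|U\|_k\leqslant Ce_k^{1/2}+\Lambda R_k$.
\end{lem}

\begin{proof}
The case $k=0$ is clear. Let $0\leqslant j<k$ and $l:=k-j$. The quantities
\[
\nabla q_j,\qquad\dv w_j,\qquad\curl w_j+\rho_a^{-1}\nabla\rho_a\wedge w_j,\qquad\nabla z_j
\]
are components of $LU_j$ and $\cC U_j$, multiplied by the bounded factors $\rho$, $\alpha$, $\rho_a^{-1}$ and $1$. We estimate them by \eqref{product}. To estimate $\|\nabla w_j\|_{l-1}$, we apply \eqref{divcurl} in $H^{l-i}(\Omega)$ to $\partial_t^iw_j$, for $0\leqslant i<l$. For the time derivative we use $\partial_tU_j=U_{j+1}-v\cdot\nabla U_j-MU_j$. Altogether,
\[
\|U_j\|_l\leqslant C\big(\|U_{j+1}\|_{l-1}+\|LU_j\|_{l-1}+\|\cC U_j\|_{l-1}\big)+\Lambda\|U_j\|_{l-1}.
\]
Now $LU_j=H_j-U_{j+1}$. Since $j+(l-1)=k-1$, formulas \eqref{source}, \eqref{good}, \eqref{eqUj} and \eqref{eqCU} give
\[
\|U_j\|_{l-1}+\|H_j\|_{l-1}\leqslant\Lambda R_k,\qquad\|\cC U_j\|_{l-1}\leqslant C\|Y\|_{k-1}+\Lambda R_k .
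\]
In the second bound we used $\|Y\|_{k-2}\leqslant\Lambda\|U\|_{k-1}$. Therefore
\[
\|U_j\|_{k-j}\leqslant C\|U_{j+1}\|_{k-j-1}+C\|Y\|_{k-1}+\Lambda R_k .
\]
We chain these inequalities from $j=0$ to $j=k-1$ and use $\|U_k\|_0+\|Y\|_{k-1}\leqslant Ce_k^{1/2}$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{energy} and Lemma \ref{elliptic}, $de_k/dt\leqslant Ce_k+\Lambda R_k^2$, and $e_k=0$ for $t\leqslant-\frac12$. The coefficient of $e_k$ does not depend on $\eps$. So Gronwall's lemma and Lemma \ref{elliptic} give
\[
\sup_t\|U\|_k\leqslant\Lambda\Big(\sup_t\|U\|_{k-1}+\delta\Big),\qquad0\leqslant k\leqslant m,
\]
which is \eqref{idea}. As $\|U\|_{-1}=0$, induction on $k$ gives $\|U\|_m\leqslant\Lambda\delta$. Finally $\|c\|_m\leqslant\Lambda\|U\|_m$, because $\sigma=z/\theta$ and $\theta\geqslant\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
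Let $K$ be the exponent of $\Lambda$ in Proposition \ref{apriori}. Let $t_*\geqslant-\frac12$ be the supremum of the times $T\leqslant T_0$ such that \eqref{forced} has a smooth tangent solution on $[-1,T]$ with $\|c\|_m\leqslant\eps$. For small $\eps$, the proposition gives
\[
\|c\|_m\leqslant C\eps^{-K}\delta\leqslant C\eps^2\leqslant\eps/2\qquad\text{on }[-1,t_*).
\]
By statement (ii) of section \ref{setting}, used at fixed $\eps$, the solution extends smoothly up to $t_*$, and beyond $t_*$ if $t_*<T_0$. In the latter case $\|c\|_m\leqslant\eps$ would persist for a while by continuity, contradicting the definition of $t_*$. So $t_*=T_0$, and the restriction of $u$ to $Q$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ and $K$ as in Theorem \ref{stab}. Take $u_a=u_k$ from Theorem \ref{approx}, with $k\geqslant m+K+2$. It satisfies \eqref{hyp}, and $\cE(u_k)\in\cO_k$ gives $\delta=O(\eps^{k-m})$. Thus there is $\eps_0>0$ such that, for $\eps\leqslant\eps_0$, problem \eqref{euler} has a solution $\tilde u^\eps\in C^\infty(Q)$ with
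\begin{equation}\label{final}
\|\tilde u^\eps-u_k\|_{H^m((0,T_0)\times\Omega)}\leqslant C\eps^{k-m-K}\leqslant C\eps^2 .
\end{equation}
On the other hand, $u_k-u^\eps\in\cO_1=\eps\cB+\eps^2\cR$. The elements of $\cB$ are $O(\sqrt\eps)$ in $L^2$, so \eqref{rules} gives $\|u_k-u^\eps\|_{H^1}\leqslant C\sqrt\eps$. For $\eps_0<\eps\leqslant1$ we take $\tilde u^\eps:=u^0$ and enlarge $C$.
\end{proof}

\begin{rem}
Since $m$ and then $k$ may be taken as large as we like, \eqref{final} justifies the WKB expansion to any given order, in any given Sobolev space. The argument for \eqref{final} applies to every admissible family whose residual lies in $\cO_k$, however it was constructed.
\end{rem}

\medskip\noindent 2020 MSC: 76N20, 35Q31, 35L50.

\end{document}
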